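# The dimension of the Chabauty space of a locally compact group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornulier proved that the space $\mathcal S(G)$ of closed subgroups of a locally compact abelian group has dimension $\dim G\cdot\dim G^\vee$. We show that for every locally compact group, $\dim\mathcal S(G)\le\sup_H\dim Z^1(H,\mathfrak g/\mathfrak h)$, where $H$ runs over the closed subgroups. Equality holds for a class containing all virtually abelian groups, all compact groups, and all groups whose identity component is central or compact abelian. We also compute the dimension for all groups with cocompact centre, and we decide when it is finite for almost connected groups. For a connected Lie group of dimension $d$, it is either infinite or at most $d^2$, and it equals $d^2$ only for $\mathbf R^d$.

## 1. Introduction

Let $G$ be a locally compact group, $G_0$ its identity component, and $\mathcal S(G)$ the compact space of its closed subgroups with the Chabauty topology. The dimension of a space means its covering dimension. All dimensions lie in $\{0,1,\dots,\infty\}$, and $0\cdot\infty=0$.

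### Known results

Cornulier [Co] proved that if $G$ is abelian, with Pontryagin dual $G^\vee$, then
$$\dim\mathcal S(G)=\dim G\cdot\dim G^\vee. \tag{1}$$
His proof uses duality and Kloeckner's stratification of $\mathcal S(\mathbf R^d)$ [Kl].

Among non-abelian groups, Bridson, de la Harpe and Kleptsyn [BHK] found dimension 2 for the $ax+b$ group and dimension 6 for the Heisenberg group. For $\mathrm{PSL}_2(\mathbf R)$, moduli of surfaces make the dimension infinite; see [BLL]. The zero-dimensional case is studied in [FG] and [HK2]. I know of no earlier general dimension theorem extending (1).

### New results

Write $\mathfrak g,\mathfrak h,\dots$ for the Lie algebras of $G,H,\dots$. For a continuous $H$-module $V$, let $Z^1(H,V)$ be the space of continuous maps $u:H\to V$ with $u(xy)=u(x)+x\cdot u(y)$. Using the adjoint action, put
$$z(G)=\sup_{H\in\mathcal S(G)}\dim Z^1(H,\mathfrak g/\mathfrak h).$$
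Put also $b(G)=\dim\operatorname{Hom}(G,\mathbf R)$ and $c(G)=\dim G/Z(G)$, where $Z(G)$ is the centre. Homomorphisms are always continuous.

**Theorem A.** *For every locally compact group $G$,*
$$\dim\mathcal S(G)\le z(G).$$
*Equality holds in each of the following cases.*

1. *$G_0$ is abelian and has a compact identity neighbourhood invariant under conjugation by $G$.*
2. *$G$ is compact. Both sides then equal $c(G)$.*
3. *$G_0$ is not amenable. Both sides are then infinite.*

Case 1 places no restriction on the group $G/G_0$. It includes all virtually abelian groups, and all groups whose identity component is central or compact abelian.

**Corollary.** *If $G_0$ is central, then $\dim\mathcal S(G)=\sup_H b(H)\dim(\mathfrak g/\mathfrak h)$. If $A$ is locally compact abelian and $\Gamma$ is any discrete group, then*
$$\dim\mathcal S(A\times\Gamma)=\dim A\cdot\Big(\dim A^\vee+\sup_{\Lambda\le\Gamma}b(\Lambda)\Big),$$
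$$\dim\mathcal S(A\rtimes\{\pm1\})=\dim A\cdot(\dim A^\vee+1).$$

Taking $\Gamma=1$ gives (1). The next theorem is a second extension of (1).

**Theorem B.** *Suppose $G/Z(G)$ is compact. Let $\ell$ be the supremum of the dimensions of the abelian subalgebras of $\mathfrak g$. Then*
$$\dim\mathcal S(G)=\begin{cases}c(G)&\text{if }b(G)=0,\\ \dim G+(b(G)-1)\,\ell&\text{if }b(G)\ge1.\end{cases}$$

For $G=\mathbf Z^2\times \mathrm{SU}(2)$ this gives 4, whereas $\dim Z^1(\mathbf Z^2,\mathfrak g)=6$. So equality in Theorem A does require a hypothesis.

Recall that $G$ is *almost connected* if $G/G_0$ is compact. In that case let $a(G)$ be the dimension of the quotient of $G$ by a maximal compact subgroup.

**Theorem C.** *Let $G$ be almost connected.*

1. *If $G$ is amenable, then $\dim\mathcal S(G)\le \dim G\cdot a(G)+c(G)$.*
2. *$\dim\mathcal S(G)$ is finite if and only if $G$ is amenable and this bound is finite.*
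3. *If $G$ is a connected Lie group of dimension $d$, then $\dim\mathcal S(G)$ is infinite if $G$ is not amenable, equals $d^2$ if $G\cong\mathbf R^d$, and is less than $d^2$ in all other cases.*

The bound in part 1 is attained by abelian groups, compact groups, and $\mathbf R^d\rtimes\{\pm1\}$.

The idea that cocycles are infinitesimal deformations goes back to Weil [We]; see [CS] for smooth families of Lie subgroups. That theory does not apply directly here, because a Chabauty neighbourhood can contain subgroups of many dimensions and isomorphism types. We instead use cocycles to bound packing numbers, and pass to covering dimension through Hausdorff dimension. The inverse limit reductions follow [Co], and the lower bounds in cases 2 and 3 of Theorem A use classical constructions. We use neither (1) nor the stratification of [Kl].

## 2. Preliminaries

**Lie theory.** We use the standard structure theory of locally compact groups [Iw, MZ, HM]. The Lie algebra $\mathfrak g$ is the space of one-parameter subgroups of $G$. As a topological vector space it is a product of copies of $\mathbf R$, and $\dim\mathfrak g=\dim G$. If $N$ is closed and normal, then $G/N$ has Lie algebra $\mathfrak g/\mathfrak n$. In particular one-parameter subgroups lift, and $c(G)=\dim\mathfrak g/\mathfrak g^G$.

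For $A$ locally compact abelian, homomorphisms to $\mathbf R$ extend from closed subgroups. Moreover $b(A)=\dim A^\vee$ is the supremum of the $n$ such that $\mathbf Z^n$ embeds discretely in $A$ [Co, §2].

**Cohomology.** As usual $H^1=Z^1/B^1$, where $B^1(H,V)\cong V/V^H$. Hence
$$\dim B^1(H,\mathfrak g/\mathfrak h)\le c(G).\tag{2}$$
If $H$ is compact, averaging shows that $H^1$ vanishes on the modules used here, and that invariant vectors lift from quotient modules.

**Dimension theory.** We use these facts [En, HW].

- **(D1)** A closed subspace of an inverse limit of compact Hausdorff spaces of dimension $\le n$ has dimension $\le n$.
- **(D2)** The dimension of a compact metric space is at most its Hausdorff dimension (Szpilrajn).
- **(D3)** A compact metric space has dimension $\le n$ if, for each $\varepsilon>0$, it maps continuously to a compact metric space of dimension $\le n$ with fibres of diameter $<\varepsilon$.
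- **(D4)** A compact metric space covered by countably many closed sets of dimension $\le n$ has dimension $\le n$.
- **(D5)** For a continuous map $f:X\to Y$ of compact metric spaces, $\dim X\le\dim Y+\sup_y\dim f^{-1}(y)$ (Hurewicz).

**Reductions.** If $G'$ is a closed subgroup of $G$, or a quotient by a compact normal subgroup, then $\mathcal S(G')$ embeds in $\mathcal S(G)$, and $z(G')\le z(G)$.

The maps $H\mapsto H\cap O$, for $O$ an open subgroup, and $H\mapsto HN/N$, for $N$ a compact normal subgroup, are continuous; see [Co, §5] and [HK1]. Hence (D1) gives
$$\dim\mathcal S(G)=\sup_O\dim\mathcal S(O)=\sup_N\dim\mathcal S(G/N).\tag{3}$$
Here $O$ runs over any upward directed family of open subgroups covering $G$, and $N$ over any downward directed family of compact normal subgroups with trivial intersection.

**Lemma 1.** *Let $T$ be a compact metric space and $H$ a locally compact group. Let $\rho_t:H\to G$, $t\in T$, be homomorphisms such that $(t,x)\mapsto\rho_t(x)$ is continuous and proper. Suppose $\rho_{t_0}$ is injective.*

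*(a) The map $t\mapsto\rho_t(H)\in\mathcal S(G)$ is continuous.*

*(b) If $t_i,t_i'\to t_0$ and $\rho_{t_i}(x)=\rho_{t_i'}(y_i)$, then $y_i\to x$.*

*(c) If $H$ is discrete and finitely generated and the $\rho_t$ are pairwise distinct, then a neighbourhood of $t_0$ embeds in $\mathcal S(G)$.*

*Proof.* The set of $t$ for which $\rho_t(H)$ meets a given open set is open. The set for which it meets a given compact set is compact. This proves (a). In (b), the $y_i$ stay in a compact set, and every cluster point $y$ satisfies $\rho_{t_0}(y)=\rho_{t_0}(x)$. For (c), suppose $t_i,t_i'\to t_0$ give the same subgroups. By (b), $\rho_{t_i}$ and $\rho_{t_i'}$ eventually agree on each generator, so $t_i=t_i'$. ∎

## 3. The upper bound

### 3.1. A pseudometric

In §§3.1–3.2, $G$ is second countable and finite-dimensional. Such a group is locally the direct product of a local Lie group and a profinite group [MZ, §4.9]. So there are a simply connected Lie group $L$, a homomorphism $L\to G$, and a profinite subgroup $K\le G$ commuting with the image of $L$, such that $L\times K\to G$ is a local homeomorphism. We omit the map $L\to G$ from the notation and identify the Lie algebra of $L$ with $\mathfrak g$. Any open subgroup of $K$ can replace $K$.

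Since $L$ has no small subgroups, every sufficiently small subgroup of $G$ lies in $K$. Since $K$ has arbitrarily small open subgroups, it follows that for each $x\in G$,
$$xkx^{-1}\in K\quad\text{for all }k\in K\text{ close enough to }1.\tag{4}$$

Fix a Euclidean norm on $\mathfrak g$. For $a\in L$, let $|a|$ be the distance from $1$ to $a$ in the corresponding left-invariant Riemannian metric. Then $|\exp v|\le|v|$, and $|\exp v|/|v|\to1$ as $v\to0$. Define a pseudometric on $G$, with values in $[0,\infty]$, by
$$D(x,y)=\inf\{|a|:a\in L,\ y\in aKx\}.$$
Its open balls are open and its closed balls are compact. If $A\subset G$ is compact, so is $A^+=\{y:D(y,A)\le1\}$.

For $H\in\mathcal S(G)$ put $f_H(x)=\min(1,D(x,H))$. This is 1-Lipschitz in $x$ for $D$, and it is continuous in $H$ by the definition of the Chabauty topology. So
$$\Phi_A:\mathcal S(G)\to C(A),\qquad H\mapsto f_H|_A,$$
is continuous for the sup norm. The function $\Phi_A(H)$ depends only on $H\cap A^+$.

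Put $\Delta_A(H,H')=\|\Phi_A(H)-\Phi_A(H')\|$. Then
$$\Delta_A(H,H')\le\max\Big(\max_{H\cap A^+}f_{H'},\ \max_{H'\cap A^+}f_H\Big)\tag{5}$$
whenever $1\in A$. Indeed, if $x\in A$ and $f_H(x)<f_{H'}(x)$, choose $y\in H\cap A^+$ with $D(x,y)=f_H(x)$. Then $f_{H'}(x)-f_H(x)\le f_{H'}(y)$.

Fix $\eta_0\in(0,1)$ such that $\exp:\mathfrak g\to L$ is a diffeomorphism from the ball of radius $2\eta_0$ onto its image. For $0<\eta\le\eta_0$, call $H$ **$\eta$-regular** if
$$\exp(v)k\in H,\quad |v|\le\eta,\quad k\in K\quad\Longrightarrow\quad v\in\mathfrak h\ \text{ and hence }\ k\in H.$$

Every closed subgroup $H$ is $\eta$-regular for some $\eta$. To see this, project the preimage of $H$ in $L\times K$ to $L$. The image $J$ is closed because $K$ is compact. One-parameter subgroups of $J$ lift to the preimage, and the lifts have trivial $K$-coordinate. So $\mathfrak j\subset\mathfrak h$, and the closed subgroup theorem for $J$ gives $\eta$.

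### 3.2. The main estimate

For an integer $n\ge0$, let $Y_n$ be the set of compactly generated $H\in\mathcal S(G)$ with $\dim Z^1(H,\mathfrak g/\mathfrak h)\le n$.

**Proposition 2.** *For every compact $B\subset G$, the set $\Phi_B(Y_n)$ has Hausdorff dimension at most $n$.*

*Proof.* Let $A$ be a symmetric compact set containing $B$ and $\{1\}^+$. Let $Y$ be the set of $\eta$-regular $H\in Y_n$ that are generated by $H\cap A$. Countably many such sets $Y$ cover $Y_n$, and $\Delta_B\le\Delta_A$. So it suffices to show that $Y$ has Hausdorff dimension at most $n$ for $\Delta=\Delta_A$.

**Step 1: Lie algebras vary in a Lipschitz way.** *There are $\kappa,r_0>0$ such that, if $H,H'\in Y$ and $\Delta(H,H')\le r\le r_0$, then each $w\in\mathfrak h$ is within $\kappa r|w|$ of $\mathfrak h'$.*

By scaling, assume $|w|=\eta/2$. Then $\exp w\in H\cap A$, so $a\exp(w)k\in H'$ for some $k\in K$ and some $a\in L$ with $|a|\le r$. For small $r$ we have $a\exp w=\exp w'$ with $|w'-w|=O(r)$, uniformly in $w$, and $|w'|\le\eta$. Regularity gives $w'\in\mathfrak h'$.

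**Step 2: a convergent sequence determines a cocycle.** Fix a non-principal ultrafilter $\omega$ on $\mathbf N$, a subgroup $H\in Y$, and positive numbers $r_i\to0$. Call a sequence $H_i\in Y$ *admissible* if $H_i\to H$ in $\mathcal S(G)$ and $\Delta(H_i,H)\le r_i$.

Given such a sequence, let $E$ be the set of $(v,x)\in\mathfrak g\times H$ for which there exist, for all large $i$, elements
$$x_i=\exp(v_i)k_ix\in H_i,\qquad v_i=O(r_i),\quad \lim_\omega v_i/r_i=v,\quad k_i\in K,\quad k_i\to1.\tag{6}$$
This set has three properties.

(a) *For each $x\in H\cap A$ there is $(v,x)\in E$ with $|v|\le1$.* Since $f_{H_i}(x)\le r_i$, there are $a_il_ix\in H_i$ with $|a_i|\le r_i$ and $l_i\in K$. Since $H_i\to H$, there are also $a_i'k_ix\in H_i$ with $a_i'\to1$ in $L$ and $k_i\to1$ in $K$. Their quotient $a_ia_i'^{-1}l_ik_i^{-1}$ lies in $H_i$. Regularity gives $l_ik_i^{-1}\in H_i$ for large $i$. Hence $a_ik_ix\in H_i$, which has the form (6).

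(b) *If $(v,x),(w,y)\in E$, then $(v+x\cdot w,xy)\in E$.* This follows from (4), the Baker–Campbell–Hausdorff formula, and the identity
$$\exp(v_i)k_ix\,\exp(w_i)l_iy=\exp(v_i)\exp(x\cdot w_i)\;k_i(xl_ix^{-1})\;xy.$$

(c) *We have $\mathfrak h\times\{1\}\subset E$. If $(v,x),(v',x)\in E$, then $v-v'\in\mathfrak h$.* By Step 1, $\mathfrak h_i\to\mathfrak h$. For $w\in\mathfrak h$, choose $w_i\in\mathfrak h_i$ tending to $w$, and use $\exp(r_iw_i)\in H_i$. For the second claim, the quotient of the two elements (6) lies in $H_i\cap\exp(v_i-v_i'+O(r_i^2))K$. By regularity the exponent lies in $\mathfrak h_i$. Divide by $r_i$ and take the limit.

The symmetric set $H\cap A$ generates $H$. So (a)–(c) show that
$$E=\{(v,x):v+\mathfrak h=u(x)\}$$
for an abstract cocycle $u:H\to\mathfrak g/\mathfrak h$, and $|u|\le1$ on $H\cap A$ in the quotient norm.

This cocycle is continuous. Given $m\ge1$, take $x\in H$ so close to $1$ that $x^m\in A$ and $\|x^j-1\|\le\frac12$ on $\mathfrak g/\mathfrak h$ for $0\le j<m$. Then
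$$1\ge|u(x^m)|=\Big|\sum_{j<m}x^j\cdot u(x)\Big|\ge \frac m2|u(x)|.$$
So $u$ is continuous at $1$, and hence everywhere.

**Step 3: cocycles control distances.** Write $\|u\|_A=\sup_{H\cap A}|u|$. *If admissible sequences $H_i,H_i'$ give cocycles $u,u'$, then*
$$\lim_\omega\Delta(H_i,H_i')/r_i\le\|u-u'\|_{A^+}.\tag{7}$$

By (5) and symmetry, it suffices to bound $\lim_\omega D(y_i,H_i')/r_i$ for any sequence $y_i\in H_i\cap A^+$. In this step, limits and estimates are taken along $\omega$.

Let $x=\lim y_i\in H\cap A^+$. Choose representatives $v,v'$ of $u(x),u'(x)$ with $|v-v'|=|u(x)-u'(x)|$. Realize them as in (6) by
$$x_i=\exp(v_i)k_ix\in H_i,\qquad x_i'=\exp(v_i')k_i'x\in H_i'.$$
The elements $y_ix_i^{-1}\in H_i$ tend to $1$. By regularity, $y_i\in\exp(w_i)Kx_i$ with $w_i\in\mathfrak h_i$ and $w_i\to0$. Since $\Delta(H_i,H_i')\le2r_i$, Step 1 gives $w_i'\in\mathfrak h_i'$ with
$$|w_i'-w_i|\le2\kappa r_i|w_i|=o(r_i).$$
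The element $\exp(w_i')x_i'$ of $H_i'$ lies in $a_iKy_i$, where
$$a_i=\big[\exp(w_i')\exp(-w_i)\big]\big[\exp(w_i)\exp(v_i')\exp(-v_i)\exp(-w_i)\big].$$
The first bracket has length $o(r_i)$. The second is the exponential of $\operatorname{Ad}(\exp w_i)(v_i'-v_i+O(r_i^2))$, so it has length at most $r_i|v'-v|+o(r_i)$. This proves (7).

**Step 4: packing.** Fix $s>n$ and $H\in Y$. Both $\|\cdot\|_A$ and $\|\cdot\|_{A^+}$ are norms on $Z^1(H,\mathfrak g/\mathfrak h)$, which has dimension at most $n$. So $\|\cdot\|_{A^+}\le C\|\cdot\|_A$ for some $C=C(H)>0$. Choose a rational $\delta\in(0,\frac12)$ so small that $p=\lfloor(1+2C/\delta)^n\rfloor$ satisfies
$$p(2\delta)^s<1.$$
We claim that there are a neighbourhood $W$ of $H$, taken from a fixed countable base of $\mathcal S(G)$, and an integer $j\ge1$ such that:

> $(*)$ For $0<r\le1/j$, the set $\{H'\in Y\cap W:\Delta(H,H')\le r\}$ contains at most $p$ points at mutual distances $\ge\delta r$.

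Otherwise we obtain $r_i\to0$ and $p+1$ admissible sequences at mutual distances $\ge\delta r_i$. By Steps 2 and 3, they give $p+1$ cocycles in the unit ball of $\|\cdot\|_A$ at mutual distances $\ge\delta/C$. Comparing volumes of balls gives $p+1\le(1+2C/\delta)^n$, a contradiction.

Choose such data $(\delta,p,W,j)$ for each $H\in Y$. This partitions $Y$ into countably many classes. Let $Y'$ be one of them, and note that $Y'\subset W$.

Let $S\subset Y'$ be non-empty, of diameter at most $r\le1/j$. Apply $(*)$ at a point of $S$ and take a maximal $\delta r$-separated subset of $S$. This shows that $S$ is a union of at most $p$ subsets of diameter at most $2\delta r$. Iterating, $S$ is a union of at most $p^m$ sets of diameter at most $(2\delta)^mr$. Since $p(2\delta)^s<1$, the set $S$ has zero $s$-dimensional Hausdorff measure.

Finitely many such sets $S$ cover $Y'$, because $\Phi_A(\mathcal S(G))$ is compact. So $Y$ has zero $s$-dimensional measure for every $s>n$. ∎

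**Proposition 3.** *Let $G$ be second countable and finite-dimensional. Then every compact subset of $Y_n$ has dimension at most $n$, and $\dim\mathcal S(G)\le z(G)$.*

*Proof.* Let $X$ be a compact subset of $Y_n$, or let $X=\mathcal S(G)$ and $n=z(G)<\infty$. In both cases $\Phi_B(X)\subset\Phi_B(Y_n)$ for every compact $B\ni1$. Indeed, the subgroup generated by $H\cap B^+$ is open in $H$, is compactly generated, and has the same intersection with $B^+$ as $H$. By Proposition 2 and (D2), $\dim\Phi_B(X)\le n$.

Take open subgroups $K_m\le K$ decreasing to $1$, and increasing compact sets $B_m\ni1$ whose interiors cover $G$. Let $\Phi_m$ be the map defined by $K_m$ and $B_m$. By (D3), it suffices to show that the maximal diameter of a fibre of $\Phi_m$ tends to zero, for a fixed metric on $\mathcal S(G)$.

Suppose $H_m\to H$, $H_m'\to H'$ and $\Phi_m(H_m)=\Phi_m(H_m')$ along a subsequence. Each $x\in H$ is a limit of points $x_m\in H_m\cap B_m$. Then $K_mx_m$ meets $H_m'$, so $x\in H'$. By symmetry $H=H'$, and compactness gives the claim. ∎

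### 3.3. Arbitrary locally compact groups

Let $G$ be finite-dimensional. By the Kakutani–Kodaira theorem [HR, 8.7], each compactly generated open subgroup has arbitrarily small compact normal subgroups with second countable quotient. So (3) and Proposition 3 give $\dim\mathcal S(G)\le z(G)$. By (3) again, the next lemma completes the proof of the inequality in Theorem A.

**Lemma 4.** *If $\dim G=\infty$ and $n=z(G)<\infty$, then $G$ has a downward directed family of compact normal subgroups with trivial intersection and finite-dimensional quotients.*

*Proof.* Since $Z^1(\mathbf Z,\mathfrak g)\cong\mathfrak g$, the group $G$ has no discrete infinite cyclic subgroup. Hence $G_0$ is compact, and by Weil's lemma [HR, 9.1] each $x\in G$ topologically generates a compact abelian group $H_x$. By averaging, $B^1(H_x,\mathfrak g/\mathfrak h_x)\cong\mathfrak g/\mathfrak g^x$. Thus $x-1$ has rank at most $n$ on $\mathfrak g$.

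Let $T$ be the identity component of $Z(G_0)$. Then $\mathfrak g$ is the product of $\mathfrak t$ and a family of compact simple Lie algebras. There are at most $n$ simple factors, since otherwise some element of $G_0$ would act non-trivially on $n+1$ of them. So $\dim G/T<\infty$.

Let $V=T^\vee\otimes\mathbf Q$, so that $\mathfrak t=\operatorname{Hom}_{\mathbf Q}(V,\mathbf R)$. Each $x-1$ has rank at most $n$ on $V$. Each $x$ has finite orbits on $V$, because $H_x$ is compact and $T^\vee$ is discrete.

For $\Gamma\le G$, let $[V,\Gamma]$ be the sum of the spaces $(\gamma-1)V$, $\gamma\in\Gamma$. Suppose $\Gamma$ is finitely generated. Then $[V,\Gamma]$ has finite dimension and $V^\Gamma$ has finite codimension. Choose a finite-dimensional $W\supset[V,\Gamma]$ with $W+V^\Gamma=V$. It is $\Gamma$-invariant. The image $F$ of $\Gamma$ in $\mathrm{GL}(W)$ is a finitely generated torsion group, hence finite by Schur's theorem. Therefore
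$$\dim[V,\Gamma]=\dim W-\dim W^F=\frac1{|F|}\sum_{\gamma\in F}\operatorname{tr}(1-\gamma)\le2n.$$
It follows that $\dim[V,G]\le2n$.

Every finite-dimensional subspace $W\supset[V,G]$ is $G$-invariant. The annihilators in $T$ of the groups $W\cap T^\vee$ form the required family. ∎

## 4. The equality cases

### Case 1 of Theorem A

Let $C$ be the maximal compact subgroup of $G_0$, and let $q:G_0\to V=G_0/C\cong\mathbf R^k$ be the projection. By hypothesis $G$ acts on $V$ through a bounded group, so it preserves an inner product. Fix $H\in\mathcal S(G)$ and a finite-dimensional subspace $U\subset Z^1(H,\mathfrak g/\mathfrak h)$. We embed a ball of $U$ in $\mathcal S(G)$.

The compact group $H\cap C$ acts trivially on $\mathfrak g$, so every $u\in U$ vanishes on it. Its normalizer contains $H$ and $G_0$. Passing to this normalizer and dividing by $H\cap C$, we may assume $H\cap C=1$.

Now $q$ maps $H\cap G_0$ isomorphically onto a closed subgroup of $V$, with identity component $V_H=dq(\mathfrak h)$. Put $\mathfrak m=dq^{-1}(V_H^\perp)$. Then $\mathfrak g=\mathfrak h\oplus\mathfrak m$ as topological $H$-modules, so we can regard our cocycles as $\mathfrak m$-valued. Since $\exp:\mathfrak g\to G_0$ is an equivariant homomorphism, the formula
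$$\rho_u(x)=\exp(u(x))\,x$$
defines a continuous family of homomorphisms $H\to G$.

*Properness.* Choose an open almost connected subgroup $O\le G$. The group $O/C$ has the vector group $V$ as a normal subgroup with profinite quotient, so the extension splits [Iw]. The profinite quotient acts on $V$ through a finite group. After shrinking $O$, we may therefore assume that $O$ acts trivially on $V$ and that $q$ extends to a proper homomorphism $q:O\to V$.

On $H\cap O$, the map $dq\circ u$ is a homomorphism to $V$. It kills the compact kernel of $q|_{H\cap O}$. So it equals $T_u\circ q$ for a linear map $T_u:\operatorname{span}q(H\cap O)\to V$, which depends linearly on $u$. Let $U_0\subset U$ be a closed ball about $0$ on which $\|T_u\|\le\frac12$. Then
$$|q(\rho_u(y))|=|q(y)+T_uq(y)|\ge\tfrac12|q(y)|\qquad(u\in U_0,\ y\in H\cap O).$$
So the family is proper on $U_0\times(H\cap O)$, and hence on $U_0\times x(H\cap O)$ for each $x\in H$. Now $\rho_u(x)\in xO$, and a compact set meets only finitely many cosets of $O$. So the family is proper on $U_0\times H$. By Lemma 1(a), $u\mapsto\rho_u(H)$ is continuous on $U_0$.

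*Injectivity near $0$.* Suppose $u_i,u_i'\to0$ and $\rho_{u_i}(H)=\rho_{u_i'}(H)$. Fix $x\in H$ and write $\rho_{u_i}(x)=\rho_{u_i'}(y_i)$. By Lemma 1(b), $y_i\to x$. We have
$$y_ix^{-1}=\exp(w_i)\in H\cap G_0,\qquad w_i=u_i(x)-u_i'(y_i)\in\mathfrak m.$$
The vectors $q(y_ix^{-1})=dq(w_i)$ tend to $0$ in $q(H\cap G_0)$, so they eventually lie in $V_H$. They also lie in $V_H^\perp$, so they eventually vanish. As $H\cap C=1$, we get $y_i=x$ and $\exp((u_i-u_i')(x))=1$.

On the finite-dimensional space $\{u(x):u\in U\}$, the kernel of $\exp$ is a closed subgroup containing no line, hence discrete. So $u_i(x)=u_i'(x)$ for large $i$. Finitely many evaluations separate the points of $U$, so $u_i=u_i'$ for large $i$.

Thus a ball of $U$ embeds in $\mathcal S(G)$, and $\dim\mathcal S(G)\ge z(G)$. ∎

### Case 2 of Theorem A

If $G$ is compact, then $z(G)\le c(G)$ by (2). We show that $\dim\mathcal S(G)\ge c(G)$.

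Suppose first that $G$ is a Lie group. Let $T$ be a maximal torus and $M$ its normalizer in $G$. Then $G=G_0M$ and $\mathfrak g^{M\cap G_0}=\mathfrak g^{G_0}$, so $\mathfrak g^M=\mathfrak g^G$. The class of $M$ in $H^2(M/T,T)$ is killed by $m=|M/T|$, so it comes from the $m$-torsion subgroup $T[m]$. Hence $M=FT$ for a finite subgroup $F$.

For large $j$ we have $\mathfrak g^{T[j]}=\mathfrak g^T$, so the finite group $F\,T[j]$ has fixed space $\mathfrak g^G$. Its normalizer therefore has Lie algebra $\mathfrak g^G$. Its conjugacy class is a compact manifold of dimension $c(G)$ in $\mathcal S(G)$.

In general, let $G/N$ run over the Lie quotients of $G$. The preimages in $\mathfrak g$ of the spaces $(\mathfrak g/\mathfrak n)^G$ form a downward directed family with intersection $\mathfrak g^G$. So $c(G)=\sup_Nc(G/N)$, and (3) applies. ∎

### Case 3 of Theorem A

Passing to a quotient of $G_0$ by a compact normal subgroup, we may assume that $G$ is a non-amenable connected Lie group. Its Levi factor is non-compact [Pat, Theorem 3.8]. So there is a locally injective homomorphism $\varphi:\widetilde{\mathrm{SL}}_2(\mathbf R)\to G$. The map $\operatorname{Ad}\circ\varphi$ factors through a non-trivial representation of $\mathrm{SL}_2(\mathbf R)$, and every such representation is proper.

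Lift the generators of a classical Schottky group of rank $n$ to $\widetilde{\mathrm{SL}}_2(\mathbf R)$. Let $T$ be a small closed ball about this point of $\widetilde{\mathrm{SL}}_2(\mathbf R)^n$. Through $\varphi$, it gives pairwise distinct homomorphisms $\rho_t:F_n\to G$ from the free group.

By ping-pong, the displacement of a base point in the hyperbolic plane grows linearly with word length, uniformly in $t\in T$. So the family is proper, and each $\rho_t$ is injective. By Lemma 1(c), $\mathcal S(G)$ contains a $3n$-ball, for every $n$. ∎

### Proof of the Corollary

If $G_0$ is central, then $Z^1(H,\mathfrak g/\mathfrak h)=\operatorname{Hom}(H,\mathfrak g/\mathfrak h)$. This gives the first formula.

If $H\le A\times\Gamma$ is closed and projects onto $\Lambda\le\Gamma$, then $b(H)\le b(H\cap A)+b(\Lambda)\le b(A)+b(\Lambda)$. The discrete subgroups $\mathbf Z^n\times\Lambda$, for finite $n\le b(A)$, give the matching lower bound.

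If $H\le A\rtimes\{\pm1\}$, a cocycle is determined by a homomorphism on $H\cap A$ and at most one further value. For $H=\mathbf Z^n\rtimes\{\pm1\}$, both can be chosen freely. ∎

## 5. Groups with cocompact centre

**Lemma 5.** *If $\dim G=\infty$ and $G$ has a discrete infinite cyclic subgroup $\langle x\rangle$, then $\dim\mathcal S(G)=\infty$.*

*Proof.* The maximal compact normal subgroup $W$ of $G_0$ is normal in $G$. It is infinite-dimensional, because $G_0/W$ is a Lie group. The map $(w,m)\mapsto(wx)^m\in Wx^m$ is proper on $W\times\mathbf Z$. As in Lemma 1(a), $w\mapsto\langle wx\rangle$ is continuous. It is injective because $\langle wx\rangle\cap Wx=\{wx\}$. ∎

*Proof of Theorem B.* Put $d=\dim G$ and $b=b(G)$. By Grosser and Moskowitz [GM], the closed commutator subgroup $G'$ is compact, and $G$ has arbitrarily small compact normal subgroups with Lie quotient.

If $b=0$, then $G/G'$ is a directed union of compact open subgroups, and so is $G$. For all sufficiently large such subgroups $O$ we have $OZ(G)=G$, hence $c(O)=c(G)$. The result follows from (3) and Theorem A.

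Let $b\ge1$. Since $Z(G)$ is cocompact, $b(Z(G))\ge b$. So for each finite $n$ with $1\le n\le b$ there is a discrete central subgroup $\mathbf Z^n$, with basis $e_1,\dots,e_n$. It embeds discretely in $G/G'$. Hence some homomorphism $\pi:G\to\mathbf R^n$ extends the inclusion $\mathbf Z^n\subset\mathbf R^n$.

Lemma 5 settles the case $d=\infty$, and Theorem A settles $d=0$. So assume $0<d<\infty$. Then $\operatorname{Ad}(G)$ is compact, and $\mathfrak g$ is a compact Lie algebra of rank $\ell\ge1$.

*Lower bound.* Let $T$ be the set of commuting tuples $v\in\mathfrak g^n$ of norm at most $\varepsilon$. Define $\rho_v:\mathbf Z^n\to G$ by $\rho_v(e_j)=\exp(v_j)e_j$. For small $\varepsilon$ these homomorphisms are distinct, and composing with $\pi$ shows that the family is proper. By Lemma 1(c), a neighbourhood of $0$ in $T$ embeds in $\mathcal S(G)$.

The commuting tuples with $v_1$ regular form a vector bundle of rank $(n-1)\ell$ over an open subset of $\mathfrak g$, and they accumulate at $0$. So $\dim\mathcal S(G)\ge d+(n-1)\ell$. This proves the lower bound, and settles the case $b=\infty$.

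*Upper bound.* Let $b<\infty$. Using (3), pass to a compactly generated open subgroup and then to a Lie quotient by a compact normal subgroup. This does not increase $d$ or $\ell$. We may thus assume that $G$ is a second countable Lie group with $\operatorname{Ad}(G)$ compact and with a proper homomorphism to $\mathbf R^b$.

Each closed subgroup $H$ then has a compact normal subgroup $H_c$ such that $\Lambda=H/H_c$ is a closed subgroup of $\mathbf R^b$. In particular $H$ is compactly generated. For a finite-dimensional orthogonal $H$-module $V$,
$$H^1(H,V)=H^1(\Lambda,V^{H_c})=\operatorname{Hom}(\Lambda,V^H),$$
because a non-trivial irreducible orthogonal module of an abelian group has zero $H^1$. Therefore
$$\dim Z^1(H,V)\le\dim V+(b-1)\dim V^H.\tag{8}$$

For a subspace $\mathfrak p\subset\mathfrak g$, let $M_{\mathfrak p}$ be its pointwise stabilizer in $G$, with Lie algebra $\mathfrak m_{\mathfrak p}$. If $\mathfrak g^H=\mathfrak p$, then $H\le M_{\mathfrak p}$, and $\mathfrak m_{\mathfrak p}^H=\mathfrak m_{\mathfrak p}\cap\mathfrak p$ is abelian. By (8),
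$$\dim Z^1(H,\mathfrak m_{\mathfrak p}/\mathfrak h)\le\dim M_{\mathfrak p}+(b-1)\ell .$$
Apply Proposition 3 to $M_{\mathfrak p}$. It shows that every compact set of subgroups satisfying $\mathfrak g^H=\mathfrak p$ has dimension at most $\dim M_{\mathfrak p}+(b-1)\ell$.

The relation $v\in\mathfrak g^H$ is closed in $\mathcal S(G)\times\mathfrak g$. So the level sets of $\dim\mathfrak g^H$ are locally closed, hence $\sigma$-compact. On each of them, $H\mapsto\mathfrak g^H$ is a continuous map to a Grassmannian. Its values lie in countably many $\operatorname{Ad}(G)$-orbits, since a compact Lie group has countably many conjugacy classes of closed subgroups [Pal, 1.7.27].

Thus $\mathcal S(G)$ is a countable union of compact sets, each mapped continuously into the orbit of a single $\mathfrak p$. That orbit has dimension at most $d-\dim M_{\mathfrak p}$. Now (D5) and (D4) give $\dim\mathcal S(G)\le d+(b-1)\ell$. ∎

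## 6. Almost connected groups

Let $J$ be a closed subgroup of a connected solvable Lie group $P$. Then $J/J_0$ is polycyclic [Ra, Ch. III]. So $J$ has a finite subnormal series of closed subgroups whose factors are compact, $\mathbf R$ or $\mathbf Z$. The number of non-compact factors is
$$h(J)=\dim J-\operatorname{rank}\pi_1(J_0)+\operatorname{Hirsch}(J/J_0).$$

**Lemma 6.** *We have $h(J)\le a(P)$, and $\dim H^1(J,V)\le h(J)\dim V$ for every finite-dimensional $J$-module $V$.*

*Proof.* Connected subgroups of a simply connected solvable Lie group are contractible. So $P/J$ is an aspherical manifold, and there is an exact sequence
$$1\to\pi_1(J_0)\to\pi_1(P)\to\pi_1(P/J)\to J/J_0\to1.$$
The group $\pi_1(P/J)$ is torsion-free polycyclic. Its Hirsch length equals its cohomological dimension, which is at most $\dim P-\dim J$. Since $a(P)=\dim P-\operatorname{rank}\pi_1(P)$, the first claim follows.

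For the second, apply the inflation–restriction sequence along the series. A compact factor contributes nothing to $H^1$, and a factor $\mathbf R$ or $\mathbf Z$ contributes at most $\dim V$. ∎

**Lemma 7.** *Let $G$ be an amenable almost connected Lie group, $H$ a closed subgroup, and $V$ a finite-dimensional $H$-module. Then $\dim H^1(H,V)\le a(G)\dim V$.*

*Proof.* Let $R$ be the solvable radical of $G_0$, and let $Q$ be the quotient of $H_0$ by its solvable radical. By amenability, $G/R$ and $Q$ are compact [Pat, Theorem 3.8].

Let $H_1$ be the stabilizer in $H$ of a maximal torus of $Q$. Its identity component is solvable. The group $H$ acts transitively on the maximal tori of $Q$, through the compact group $\operatorname{Aut}(Q)$. So $H/H_1$ is compact and carries an invariant probability measure.

Auslander's theorem [Ra, 8.24] says that if a closed subgroup of $G$ has solvable identity component, then so does the closure of its image in $G/R$. Apply this to $H_1$, and let $P\le G$ be the preimage of the identity component of that closure. Then $P$ is closed, connected and solvable. Since $G/R$ is compact, $J=H_1\cap P$ has finite index in $H_1$. So $H/J$ is also compact with an invariant probability measure.

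If an affine action of $H$ on $V$ has a $J$-fixed point, averaging its orbit gives an $H$-fixed point. Hence $H^1(H,V)\to H^1(J,V)$ is injective.

Finally, a maximal compact subgroup of $P$ has the form $P\cap C$ with $C$ maximal compact in $G$. As $P/(P\cap C)$ immerses in $G/C$, we have $a(P)\le a(G)$. Lemma 6 concludes the proof. ∎

*Proof of Theorem C.* **Part 1.** For Lie groups, combine Theorem A, Lemma 7 and (2). In general, apply (3) to the Lie quotients by compact normal subgroups. Passing to such a quotient preserves $a$ and does not increase $\dim$ or $c$.

**Part 2.** Part 1 gives sufficiency. If $G$ is not amenable, neither is $G_0$, and Theorem A gives infinite dimension. If the bound is infinite, there are two cases. Either $G$ is compact with $c(G)=\infty$, and Theorem A applies. Or $G$ is non-compact and infinite-dimensional; it then contains a closed copy of $\mathbf R$, and Lemma 5 applies.

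**Part 3.** Theorem A and its Corollary handle non-amenable groups and $\mathbf R^d$. So let $G$ be amenable, with $d\ge1$, and suppose that some closed subgroup $H$ satisfies
$$\dim Z^1(H,\mathfrak g/\mathfrak h)\ge d^2.$$
By Theorem A, it suffices to show that $G\cong\mathbf R^d$.

Lemma 7 gives $d^2\le(a(G)+1)(d-\dim H)$. Since $a(G)\le d$, this forces $H$ to be discrete and $a(G)\ge d-1$. So compact subgroups of $G$ have dimension at most 1. The Levi factor is compact semisimple, hence trivial, and $G$ is solvable.

Choose a hyperplane $\mathfrak g_1\supset[\mathfrak g,\mathfrak g]$. Then $G$ acts trivially on $\mathfrak g/\mathfrak g_1$, so
$$d^2\le\dim Z^1(H,\mathfrak g_1)+b(H).\tag{9}$$
By Lemma 6, the right side is at most $(h(H)+1)(d-1)+h(H)$. This is less than $d^2$ unless $h(H)=d$. Hence $h(H)=a(G)=d$, and $G$ is simply connected.

Now $G$ has a subnormal series with factors $\mathbf R$. Intersecting it with the polycyclic group $H$ and refining, we get a series for $H$ with $d$ factors $\mathbf Z$. So $H$ is torsion-free and generated by $d$ elements. Then (9) gives $d^2\le d(d-1)+b(H)$. Thus $b(H)=d=h(H)$, and $H\cong\mathbf Z^d$.

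If $d=1$, then $G\cong\mathbf R$. Let $d\ge2$. Since $\dim Z^1(H,\mathfrak g)\ge d^2$, a cocycle can take arbitrary values on a basis $x_1,\dots,x_d$ of $H$. The relations
$$(x_i-1)u(x_j)=(x_j-1)u(x_i)$$
then force $\operatorname{Ad}(H)=1$. The aspherical $d$-manifold $G/H$ has fundamental group $\mathbf Z^d$, so its $d$-th homology is non-zero and it is compact. Hence $\operatorname{Ad}(G)$ is compact. So $\mathfrak g$ is both reductive and solvable, hence abelian, and $G\cong\mathbf R^d$. ∎

## References

- [BHK] M. Bridson, P. de la Harpe, V. Kleptsyn, *The Chabauty space of closed subgroups of the three-dimensional Heisenberg group*, Pacific J. Math. 240 (2009).
- [BLL] I. Biringer, N. Lazarovich, A. Leitner, *On the Chabauty space of $\mathrm{PSL}_2(\mathbb R)$, I: lattices and grafting*, arXiv:2110.14401.
- [Co] Y. Cornulier, *On the Chabauty space of locally compact abelian groups*, Algebr. Geom. Topol. 11 (2011), 2007–2035.
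- [CS] C. C. Cárdenas, I. Struchiner, *Stability of Lie group homomorphisms and Lie subgroups*, arXiv:1812.03276.
- [En] R. Engelking, *Dimension Theory*, North-Holland, 1978.
- [FG] S. Fisher, P. Gartside, *On the space of subgroups of a compact group I, II*, Topology Appl. 156 (2009).
- [GM] S. Grosser, M. Moskowitz, *On central topological groups*, Trans. Amer. Math. Soc. 127 (1967).
- [HK1] H. Hamrouni, B. Kadri, *On the compact space of closed subgroups of locally compact groups*, J. Lie Theory 24 (2014), 715–723.
- [HK2] H. Hamrouni, B. Kadri, *Locally compact groups with totally disconnected space of subgroups*, J. Group Theory 22 (2019).
- [HM] K. H. Hofmann, S. A. Morris, *The Lie Theory of Connected Pro-Lie Groups*, EMS, 2007.
- [HR] E. Hewitt, K. Ross, *Abstract Harmonic Analysis I*, Springer, 1963.
- [HW] W. Hurewicz, H. Wallman, *Dimension Theory*, Princeton, 1941.
- [Iw] K. Iwasawa, *On some types of topological groups*, Ann. of Math. 50 (1949).
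- [Kl] B. Kloeckner, *The space of closed subgroups of $\mathbb R^n$ is stratified and simply connected*, J. Topol. 2 (2009), 570–588.
- [MZ] D. Montgomery, L. Zippin, *Topological Transformation Groups*, Interscience, 1955.
- [Pal] R. Palais, *The classification of $G$-spaces*, Mem. Amer. Math. Soc. 36 (1960).
- [Pat] A. Paterson, *Amenability*, Amer. Math. Soc., 1988.
- [Ra] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.
- [We] A. Weil, *Remarks on the cohomology of groups*, Ann. of Math. 80 (1964).
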